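\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}

\newcommand{\D}{\Delta}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}

\title{The Loewner--Nirenberg problem for the $Q$-curvature in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the constant $Q$-curvature equation
$$P_gu+Q_g=6e^{4u}$$
on a compact four-manifold with boundary, with $u=+\infty$ on the boundary. We prove that the interior carries infinitely many complete, asymptotically hyperbolic conformal metrics of constant $Q$-curvature, provided $0$ is not a Dirichlet eigenvalue of the Paneitz operator $P_g$. This condition is generic, and it holds on every smooth bounded domain of $\R^4$. The solutions have the form $u=\beta(\vp+o(1))$ with $\beta\to\infty$. On Euclidean domains $\vp$ can be taken biharmonic. In general it solves an obstacle problem, and $u$ has a number of spherical bubbles proportional to $\beta$.
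\end{abstract}

\section{Introduction to the problem}

Let $(M,g)$ be a smooth compact connected Riemannian manifold with boundary $\Sigma\neq\emptyset$ and interior $M^\circ$. We denote by $r$ a smooth function which is positive on $M^\circ$ and equals the distance from $\Sigma$ near $\Sigma$. For the scalar curvature, the uniformization of $M^\circ$ is classical.

\begin{thmx}[\cite{LN}, \cite{AM}]\label{thmA}
If $\dim M\geq3$, then $M^\circ$ carries a complete metric conformal to $g$ with constant negative scalar curvature.
\end{thmx}

From now on $\dim M=4$. The $Q$-curvature and the Paneitz operator are
$$Q_g=\tfrac16\left(-\D R+R^2-3|\mathrm{Ric}|^2\right),\qquad Pu=P_gu=\D^2u-\Div\left((\tfrac23Rg-2\mathrm{Ric})\nabla u\right),$$
and they satisfy $P_gu+Q_g=Q_{e^{2u}g}e^{4u}$. The hyperbolic space has $Q\equiv6$. Thus the problem corresponding to Theorem \ref{thmA} is
\begin{equation}\label{eq-1}
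Pu+Q_g=6e^{4u}\quad\text{in }M^\circ,\qquad u+\log r\to0\quad\text{as }r\to0 .
\end{equation}
If $u$ solves \eqref{eq-1}, then $e^{2u}g$ is complete. By interior estimates in the metric $r^{-2}g$, its sectional curvatures tend to $-1$ at infinity.

Theorem \ref{thmA} rests on the maximum principle and on the monotonicity of the equation. Both fail for \eqref{eq-1}, whose nonlinearity has the same sign as on the sphere. On the hyperbolic space the linearized operator is $(\D-4)(\D+6)$, and $0$ lies in its continuous spectrum. As far as we know, the existing results concern either radial solutions (see \cite{DLS,GOR} for power nonlinearities) or perturbations of Einstein metrics:

\begin{thmx}[\cite{Li}]
The conformal class of an asymptotically hyperbolic metric sufficiently close to a Poincar\'e--Einstein metric contains infinitely many asymptotically hyperbolic metrics of constant $Q$-curvature.
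\end{thmx}

On closed manifolds, conformal metrics of constant $Q$-curvature were found by Chang--Yang \cite{CY} when $P\geq0$, $\ker P=\R$ and $\int Q_g<\Lambda_1:=16\pi^2$, and by Djadli--Malchiodi \cite{DM} under generic assumptions. Our main result solves \eqref{eq-1} under one generic, conformally invariant assumption. Let us call a function \emph{clamped} if it vanishes on $\Sigma$ together with its gradient. We assume that
\begin{equation}\label{eq-2}
Pv=0\text{ in }M,\quad v\text{ clamped}\qquad\Longrightarrow\qquad v\equiv0 .
\end{equation}

\begin{thm}\label{thm1}
Let $(M,g)$ be a compact four-manifold with non-empty boundary satisfying \eqref{eq-2}. Then \eqref{eq-1} has infinitely many smooth solutions.
\end{thm}

Nothing is assumed on the sign of $P$, on the total $Q$-curvature, or on the geometry of $\Sigma$. Condition \eqref{eq-2} is open in $g$. It is also dense: by unique continuation \cite{Pro} the Dirichlet eigenvalues of $P$ on $\{r\geq\tau\}$ increase strictly with $\tau$, so these manifolds satisfy \eqref{eq-2} for all small $\tau>0$. We do not know whether \eqref{eq-2} can be dropped.

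\begin{cor}\label{cor}
On every smooth bounded domain $\Omega\subset\R^4$ the equation $\D^2u=6e^{4u}$ has infinitely many solutions with $u+\log\mathrm{dist}(\cdot,\partial\Omega)\to0$ at $\partial\Omega$. More generally, \eqref{eq-1} has infinitely many solutions on every smooth proper subdomain of a closed four-manifold with non-negative Yamabe constant and non-negative total $Q$-curvature.
\end{cor}

Our solutions come from the loss of compactness of the equation. By \cite{ARS,Mar}, an unbounded sequence of solutions to $\D^2u_k=6e^{4u_k}$ with bounded volume behaves like $\beta_k\vp$, where $\beta_k\to\infty$ and $\vp\leq0$ is biharmonic. Such sequences are constructed in \cite{HIM}. Hyder \cite{Hy} proved that in $\{\vp<0\}$ the curvature concentrates only in spherical bubbles of mass $\Lambda_1$, located at critical points of $\vp$. We use both phenomena, with $\Sigma$ as the zero set of $\vp$. We let the number of bubbles be of order $\beta$, so that they act as a source for $\vp$.

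Let $G$ be the Green function of $P$ with clamped boundary conditions. We say that $\vp\in C^0(M)$ is an \emph{admissible profile} if the following conformally invariant conditions hold:
\begin{itemize}
\item[i)] $\vp<0$ in $M^\circ$, $\vp$ is smooth near $\Sigma$, and $\vp=0$, $\nabla\vp\neq0$ on $\Sigma$.
\item[ii)] $\mu:=P\vp$ is a non-negative measure.
\item[iii)] Either $\mu=0$, or $\mu$ is supported in a compact set $O\subset M^\circ$ such that
$$\vp\geq-1\text{ on }O,\qquad\vp=-1\text{ on }\supp\mu,\qquad\vp>-1\text{ on }\partial O,$$
and $\iint G\,d\nu\,d\nu>0$ for every signed measure $\nu\neq0$ on $O$ of finite energy.
\end{itemize}

\begin{thm}\label{thm2}
Assume \eqref{eq-2} and let $\vp$ be an admissible profile. Then for every large $\beta$ there is a solution $u_\beta$ to \eqref{eq-1} such that $u_\beta/\beta\to\vp$ in $L^1_{loc}(M^\circ)$. Moreover, there are $N=\lfloor\beta\mu(M)/\Lambda_1\rfloor$ points $x_i$ and scales $\ve_i=e^{-\beta+o(\beta)}$ such that $\frac{\Lambda_1}{\beta}\sum_i\delta_{x_i}\rightharpoonup\mu$,
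$$u_\beta=\log\frac{2\ve_i}{\ve_i^2+d(\cdot,x_i)^2}+o(1)\quad\text{on the disjoint balls }B(x_i,e^{-\beta/4}),$$
and $u_\beta\to-\infty$ outside these balls, locally uniformly in $M^\circ$.
\end{thm}

\begin{thm}\label{thm3}
If \eqref{eq-2} holds, then $M$ has an admissible profile.
\end{thm}

In general one cannot take $\mu=0$, see Example 1 in Section \ref{Examples}.

We shall use the following classical estimates. Under \eqref{eq-2}, the solution to $Pv=f$ with $v=a$, $\partial_rv=b$ on $\Sigma$ is $v=Gf+K_0a+K_1b$, where $K_0$, $K_1$ are the Poisson kernels.

\begin{thmx}\label{thmC}
Let $d=d(x,y)$. The kernel $G$ is symmetric, and $H:=G-\frac1{8\pi^2}\log\frac1d$ is locally Lipschitz on $M^\circ\times M^\circ$, with $H(x,x)$ smooth. There are $c,\delta_0>0$ such that
\begin{gather}
|G|\leq Cr(x)^2r(y)^2d^{-4},\qquad|\nabla_y^jG|\leq C_jr(x)^2d^{-2-j}\quad(j\geq0),\label{G1}\\
G\geq c\,r(x)^2r(y)^2(d+r(x))^{-4}\quad\text{if }d\leq\delta_0,\label{G2}\\
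\left|K_0-\tfrac4{\pi^2}r(x)^3d^{-6}\right|+|K_1|\leq Cr(x)^2d^{-4}.\label{G3}
\end{gather}
\end{thmx}

For Euclidean domains see \cite[Chapters 4 and 6]{GGS} and \cite{GR}. The estimates hold on manifolds because, by the parametrix construction \cite{BdM}, each kernel is Boggio's explicit half-space kernel with frozen coefficients, plus a remainder which is one order less singular together with its derivatives.

\section{Proof of Theorem \ref{thm2}}

After a conformal change we can assume that $\Sigma$ is minimal, that is $\D r=O(r)$, and that $\partial_r\vp=-1$ on $\Sigma$. Then
$$\vp=h+G\mu,\qquad h:=-K_11=-r+O(r^2).$$
We first solve the equation near $\Sigma$, treating the curvature in the rest of $M$ as a given source $f$. Then we determine $f$.

\subsection{The boundary layer}

Fix $r_1>0$ such that $\{r\leq2r_1\}\cong[0,2r_1]\times\Sigma$ is a geodesic collar, disjoint from $O$ if $\mu\ne0$. For a measure $f$ we set
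$$\|f\|_*:=\|f\|_{C^1(M)^*}+\|f\|_{L^\infty(\{r<r_1\})},\qquad z_f:=\beta(h+r)+G(f-Q_g).$$
Let $R_0:=\mu(M)+1$. By elliptic estimates, $\|f\|_*\leq2R_0\beta$ implies $|z_f|\leq C\beta r^2$ for $r\leq r_1/2$. We fix $r_2\leq r_1/4$ so that $|z_f|\leq\beta r/4$ for $r\leq2r_2$, and we let
$$K:=\{r\geq r_2\},\qquad\mathcal B:=\{f:\supp f\subset K,\ \|f\|_*<R_0\beta\}.$$
Let $\chi$ be a smooth non-increasing function, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. We put $\chi_T(t):=\chi(t-T)$ and $\vartheta:=\chi(r/r_2-1)$.

\begin{prop}\label{layer}
For $\beta$ large and $f\in\mathcal B$ there is a solution
$$u[f]=\beta h+\log\beta+Gf+w[f]$$
to $Pu+Q_g=6\vartheta e^{4u}+f$ in $M^\circ$, with $u+\log r\to0$ at $\Sigma$. The function $w[f]\in H^4_{loc}(M^\circ)$ is locally bounded uniformly in $\beta$, it depends smoothly on $f$, and
\begin{equation}\label{west}
\|D_f^jw\|_{C^1(K)}\leq C\beta^{-j},\qquad j=0,1,2.
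\end{equation}
Moreover, there is $\mathcal W:\mathcal B\to\R$ with $\mathcal W(0)=0$ and $D\mathcal W(f)f'=\int w[f]\,df'$.
\end{prop}

The last statement will allow us to locate the bubbles by minimization. We begin with the one-dimensional profile.

\begin{lem}\label{profile}
There is a solution to $U''''=6e^{4U}$ on $(0,\infty)$ such that $U+\log t\to0$ and $U^{(j)}=O(t^{-j})$, $1\leq j\leq4$, as $t\to0$. Moreover $U=-t+c_0+U_1$, where $U_1^{(j)}=O(e^{-4t})$, $0\leq j\leq4$, as $t\to\infty$.
\end{lem}

\begin{proof}
A contraction argument near $-\infty$ gives a solution to $q''=\frac94e^{4s}q^{-5/3}$ with $q-1,\,q'=O(e^{4s})$. It is increasing, and hence global. The function $p=e^{-3s/2}q$ solves
$$p''+3p'+\tfrac94(p-p^{-5/3})=0 .$$
The energy $\frac12p'^2+\frac98p^2+\frac{27}8p^{-2/3}$ is proper and has derivative $-3p'^2$. Therefore $(p,p')\to(1,0)$ as $s\to\infty$. Define $U$ by $t=\int_U^\infty q^{-2/3}ds$. Then, at $s=U$,
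$$U'=-q^{2/3},\quad U''=\tfrac23q^{1/3}q',\quad U'''=-\tfrac29q'^2-\tfrac32e^{4s}q^{-2/3},\quad U''''=6e^{4s},$$
and the asymptotics follow.
\end{proof}

We set
$$V:=24e^{4U},\qquad\rho:=\min\{t,1\},\qquad\sigma:=\tfrac1{100},\qquad L_\xi:=(\partial_t^2-\xi^2)^2-V,$$
and for functions on $(0,\infty)$
$$\|F\|_Y:=\|\rho^{\frac74}e^{(1+\sigma)t}F\|_{L^2},\qquad\|\phi\|_{X_\xi}^2:=\sum_{i+j\leq4}\|\rho^{i+j-\frac74}e^{(1-\sigma)t}\xi^j\phi^{(i)}\|_{L^2}^2 .$$
The next lemma gives a symmetric right inverse of $L_\xi$.

\begin{lem}\label{ode}
For every $\xi\geq0$ there is a linear map $F\mapsto(\phi,a,b)\in X_\xi\times\R^2$, with $a=b=0$ if $\xi>1$, such that $v:=\phi+(1-\chi_1)(a+bt)e^{-\xi t}$ solves $L_\xi v=F$ and
$$\|\phi\|_{X_\xi}+|a|+|b|\leq C\|F\|_Y,\qquad\int_0^\infty F_1v_2\,dt=\int_0^\infty F_2v_1\,dt .$$
The constant $C$ does not depend on $\xi$.
\end{lem}

\begin{proof}
Let $\lambda:=1+\xi$, $t_0:=s_0/\lambda$ and $t_1:=s_1/\lambda$, where $s_0$ is small and $s_1$ is large, both independent of $\xi$. We put
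$$Jv:=(v,\,-tv',\,t^2v'',\,-t^3v''').$$
The values of a solution on $[t_0,t_1]$ are controlled by Gronwall's inequality, uniformly in $\xi$. We identify $\ker L_\xi$ with $\R^4$ through $Jv(t_0)$. The Wronskian
$$\omega(v,\tilde v):=t_0^3\left(v\tilde v'''-v'\tilde v''+v''\tilde v'-v'''\tilde v-2\xi^2(v\tilde v'-v'\tilde v)\right)$$
is independent of $t$ on $\ker L_\xi$, where it is a uniformly bounded and uniformly non-degenerate symplectic form.

\step{1} The interval $(0,t_0]$.

In the variable $\tau=\log(t_0/t)$ the equation reads
$$\frac{dJ}{d\tau}=(A+A'(\tau))J+t^4Fe_4,\qquad A=\begin{pmatrix}0&1&0&0\\0&-1&1&0\\0&0&-2&1\\24&0&0&-3\end{pmatrix},$$
where $\sup|A'|\to0$ as $s_0\to0$, since $t^4V\to24$. The eigenvalues of $A$ are $1$, $-\frac32\pm i\frac{\sqrt{15}}2$ and $-4$. A left eigenvector for $1$ is $(24,12,4,1)$. No eigenvalue has real part $-\frac54$ or $-\frac74$, and the two resulting exponential dichotomies persist under small perturbations \cite{Cop}. This has two consequences.

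First, the elements of $\ker L_\xi$ with $e^{5\tau/4}J\in L^2(d\tau)$ form a hyperplane $\mathcal A=\ker\ell$, with $\ell$ close to $(24,12,4,1)$. Their $X_\xi$-norm on $(0,t_0)$ is at most $C\lambda^{5/4}|Jv(t_0)|$. Second, there is a solution $v^0$ to $L_\xi v^0=F$, linear in $F$, with
\begin{equation}\label{fast}
\|t^{-9/4}Jv^0\|_{L^2(0,t_0)}+\lambda^{7/4}|Jv^0(t_0)|\leq C\|F\|_Y .
\end{equation}

\step{2} The interval $[t_1,\infty)$.

For $\xi>1$ let $\kappa=1-\sigma$ and $\Gamma(t)=\frac{1+\xi|t|}{4\xi^3}e^{-\xi|t|}$. For $\xi\leq1$ let $\kappa=1+\sigma$, and let $\Gamma$ be the fundamental solution of $(\partial_t^2-\xi^2)^2$ supported in $\{t\leq0\}$. In both cases
$$\int_\R(1+\lambda|t|)^2e^{\kappa t}|\Gamma^{(i)}|\,dt\leq C\lambda^{i-4},\qquad i\leq3.$$
On $[t_1,\infty)$ the weight $m:=\rho^{7/4}e^{\kappa t}$ satisfies $m(t)\leq(1+\lambda|t-t'|)^2e^{\kappa(t-t')}m(t')$, and $V\leq Cs_1^{-4}\lambda^4e^{-3t}$. Young's inequality and a Neumann series give a solution $v^\infty$ to $L_\xi v^\infty=F$ with
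$$\sum_{i\leq4}\lambda^{4-i}\|m\,\partial_t^iv^\infty\|_{L^2(t_1,\infty)}+m(t_1)\sum_{i\leq3}\lambda^{\frac72-i}|\partial_t^iv^\infty(t_1)|\leq C\|mF\|_{L^2(t_1,\infty)},$$
where $C$ does not depend on $s_1$. In particular $|Jv^\infty(t_0)|\leq C(s_0,s_1)\lambda^{-7/4}\|F\|_Y$.

Now take $p=(a+b\lambda(t-t_1))e^{-\xi(t-t_1)}$ and $F=Vp$. Then $p+v^\infty\in\ker L_\xi$, and $\lambda^{-i}|\partial_t^iv^\infty(t_1)|\leq Cs_1^{-4}(|a|+|b|)$. So for $s_1$ large these solutions form a plane $\mathcal D$, on which $|a|+|b|$ is comparable to $|Jv(t_0)|$. Letting $t\to\infty$ we see that $\omega$ vanishes on $\mathcal D$, so $\mathcal D$ is Lagrangian. The $X_\xi$-norm on $(t_0,\infty)$ of $p+v^\infty$ if $\xi>1$, and of $v^\infty$ if $\xi\leq1$, is at most $C\lambda^{7/4}(|a|+|b|)$.

\step{3} There is a unit vector $v_+\in\mathcal D$ with $\ell(v_+)\geq\frac12$.

Let $y_0=v$ and $y_{j+1}=-y_j'-\gamma_jy_j$, where $(\gamma_0,\dots,\gamma_3)=(\xi,\xi,-\xi,-\xi)$. The equation $L_\xi v=0$ means $y_4=Vy_0$. Since $V>0$, the cone $\{y_0,\dots,y_3\geq0\}$ is preserved as $t$ decreases. On this cone $(-1)^jv^{(j)}\geq0$ for $j\leq3$. Starting in the cone at points which tend to infinity, and normalizing at $t_0$, we obtain a unit vector $v_+\in\ker L_\xi$ with $(-1)^jv_+^{(j)}\geq0$ on $(0,\infty)$ for $j\leq3$. The entries of $Jv_+$ are non-negative, so $\ell(v_+)\geq\frac12$. At infinity $v_+$ and $v_+'$ are bounded, $v_+''\to0$ and $tv_+'''$ is integrable. Hence $\omega(v_+,\cdot)=0$ on $\mathcal D$, that is, $v_+\in\mathcal D$.

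\step{4} Conclusion.

Define $n_1\in\mathcal A$ by $\omega(n_1,\cdot)=\ell$, and pick a unit vector $v_-\in\mathcal A\cap\mathcal D$. Choose a uniformly bounded $n_2$ with $\omega(n_2,v_-)=1$. Subtracting a bounded multiple of $v_+$, we can assume that $n_2\in\mathcal A$. Then $\mathcal N:=\mathrm{span}\{n_1,n_2\}\subset\mathcal A$ is Lagrangian. Since
$$\omega(n_1,v_+)\geq\tfrac12,\qquad\omega(n_1,v_-)=0,\qquad\omega(n_2,v_-)=1,$$
we have $\R^4=\mathcal N\oplus\mathcal D$ with uniformly bounded projections. We let $v$ be the only element of $(v^0+\mathcal N)\cap(v^\infty+\mathcal D)$. The estimate follows from Steps 1 and 2. For two such functions, $\omega(v_1,v_2)\to0$ as $t\to\infty$. The same holds along a sequence $t\to0$, by \eqref{fast} and because $\mathcal N$ is Lagrangian. This gives the symmetry.
\end{proof}

\noindent\emph{\textbf{Proof of Proposition \ref{layer}}} We couple an inner and an outer problem, as in the gluing method of \cite{dPKW}. Let
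$$t:=\beta r,\qquad T:=10\log\beta,\qquad\Xi:=\beta^{-1}\sqrt{-\D_\Sigma},\qquad\mathsf H:=H^2(\Sigma).$$
Recall that $\mathsf H\subset C^0(\Sigma)$ is an algebra. We define spaces $\mathcal X$, $\mathcal Y$ of $\mathsf H$-valued functions of $t$ by the norms of $X_\xi$, $Y$, with $\Xi$ in place of $\xi$.

\step{1} Linear estimates.

Applying Lemma \ref{ode} on each eigenspace of $\Xi$, we associate to $F\in\mathcal Y$ a function $\phi\in\mathcal X$ and $a,b\in\mathsf H$ with spectrum in $\{\Xi\leq1\}$. Set
$$k_0:=e^{-t\Xi}(a+tb),\qquad\psi:=\phi-\chi_1k_0,\qquad v:=\psi+k_0,\qquad B:=(\partial_t^2-\Xi^2)^2 .$$
Then $Bk_0=0$ and $B\psi=F+Vv$. By the Sobolev inequality in $t$,
\begin{equation}\label{vest}
\|v(t)\|_{\mathsf H}\leq C\rho^{5/4}(1+t)\|F\|_{\mathcal Y}.
\end{equation}
In the collar $P=(\partial_r^2+\D_\Sigma)^2+rA_4+A_3$, where $A_j$ is a smooth operator of order $j$. We write $\beta^{-4}P=B+E$. As $\D r=O(r)$ and $P1=0$, we have $\|EU_1\|_{\mathsf H}\leq C\beta^{-2}(t|U_1'''|+|U_1''|+|U_1'|)$. Therefore
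\begin{equation}\label{Eest}
\|\chi_{T+2}E(U_1+\psi)\|_{\mathcal Y}\leq C\beta^{-2}+C\beta^{-1}Te^{2\sigma T}\|F\|_{\mathcal Y}=C\beta^{-2}+o(1)\|F\|_{\mathcal Y}.
\end{equation}

Let $\theta:=\chi(2r/r_2-1)$ and $k:=-G(P(\theta k_0))$, so that $P(\theta k_0+k)=0$. Since $Bk_0=0$, the function $P(\theta k_0)$ consists of derivatives of $k_0$ of order at most three, and of fourth derivatives multiplied by $r$. Using $\int_0^1r^{2i}s^{2j}e^{-2rs}dr\leq C(1+s)^{2j-2i-1}$ we get
$$\|k\|_{H^{4+l}(M)}\leq C\left(\|a\|_{H^{l+5/2}}+\beta\|b\|_{H^{l+3/2}}\right)\leq C\beta^{1+l/2}\|F\|_{\mathcal Y},\qquad l=0,1 .$$
In particular $|\theta k_0+k|\leq C(1+t)\|F\|_{\mathcal Y}$.

For $F'\in H^1(M)$ let $z:=k+GF'+z_f$. This function is clamped, and $\|z_f\|_{H^5(\{r\leq r_2/2\})}\leq C\beta$. The trace theorem applied to $\partial_r^2z$ gives
\begin{equation}\label{zest}
\|z(t)\|_{\mathsf H}\leq Ct^2\left(\beta^{-1/2}\|F\|_{\mathcal Y}+\beta^{-2}\|F'\|_{H^1}+\beta^{-1}\right),\qquad t\leq T+1 .
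\end{equation}

\step{2} The fixed point.

We look for
$$u=-t+c_0+\log\beta+\theta k_0+z+\chi_{T+1}(U_1+\psi).$$
For $t\leq T+1$ this is $U+\log\beta+v+z$. Thus $u$ solves the equation provided
\begin{align*}
F&=\tfrac14V\left(\chi_Te^{4(v+z)}-1-4v\right)-\chi_{T+2}E(U_1+\psi),\\
F'&=6(\vartheta-\chi_T)e^{4u}-[P,\chi_{T+1}](U_1+\psi).
\end{align*}
Let $n:=\|F\|_{\mathcal Y}+\|F'\|_{H^1}$ be at most a small constant. By \eqref{vest}--\eqref{zest}, the first right-hand side has $\mathcal Y$-norm at most $C\beta^{-1}+o(1)n+Cn^2$. On the support of $\vartheta-\chi_T$ we have $t\geq T$ and $u\leq\log\beta+C-t/2$, by the choice of $r_2$. So the $H^1$-norm of the second right-hand side is at most
$$C\beta^6e^{-2T}+C\beta^5e^{-(1-\sigma)T}\leq C\beta^{-4}.$$
These bounds also hold for complex $F,F',f$ with $\|f\|_*<2R_0\beta$, and the right-hand sides are holomorphic. By Cauchy's estimates they define a contraction on a small ball. The fixed point is holomorphic in $f$ and satisfies $n\leq C\beta^{-1}$.

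For $t\geq T+2$ we have $w[f]=c_0+G(F'-Q_g)+\theta k_0+k$, which is bounded. Since $\theta=0$ on $K$ and $H^4\subset C^1$, Cauchy's estimates give \eqref{west}. Lemma \ref{profile}, \eqref{vest} and \eqref{zest} show that $u+\log r\to0$ at $\Sigma$.

\step{3} The symmetry.

Fix $\beta$, and let a subscript $i=1,2$ denote the derivative in a direction $f_i$. Then $(P-24\vartheta e^{4u})u_i=f_i$. By the symmetry of $G$, the number
$$\Theta:=\int w_2\,df_1-\int w_1\,df_2$$
equals the boundary term of Green's formula for $P$, $u_1$, $u_2$ on $\{t>\tau\}$, for every $\tau\in(0,1)$. For $t<1$ we have $u_i=\phi_i+z_i$. Let $\Theta_0(\tau)$ be the corresponding term for $\beta^4B$, $\phi_1$, $\phi_2$ and the product volume form. It is a constant multiple of $\int_\tau^\infty\int_\Sigma(F_1v_2-F_2v_1)$, so $\Theta_0(\tau)\to0$ by Lemma \ref{ode}.

Put $[\phi]:=\sum_{j\leq3}\tau^j\|\nabla^j\phi(\tau,\cdot)\|_{L^2(\Sigma)}$. Then $\tau^{-7/4}[\phi_i]\in L^2(0,1)$ and $[z_i]\leq C\tau^2$. Hence
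$$|\Theta-\Theta_0(\tau)|\leq C\tau^{-2}[\phi_1][\phi_2]+C\tau^{-1}([\phi_1]+[\phi_2])+C\tau$$
is integrable with respect to $d\tau/\tau$. This forces $\Theta=0$. As $\mathcal B$ is convex, we can take $\mathcal W(f)=\int_0^1\int w[sf]\,df\,ds$.
\hfill$\square$

\subsection{The spherical bubbles}

It remains to find $u\in C^0(K)$ such that
\begin{equation}\label{inner}
u=u[f]\quad\text{on }K,\qquad f=6(1-\vartheta)e^{4u}.
\end{equation}
Then $u[f]$ solves \eqref{eq-1}, and it is smooth by elliptic regularity. We use a finite dimensional reduction, in the spirit of \cite{BDOP,CMM}, where the number of bubbles is fixed. When $\mu=0$ we have $N=0$, and only the existence part of Lemma \ref{reduction} is needed.

For $X=(x_1,\dots,x_N)\in O^N$ we set $f_X:=\Lambda_1\sum_i\delta_{x_i}\in\mathcal B$ and
$$l_i:=\lim_{x\to x_i}\left(u[f_X](x)+2\log d(x,x_i)\right),\qquad\ve_i:=\tfrac12e^{l_i},\qquad B_i:=B(x_i,e^{-\beta/4}).$$
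Let $c_1:=\frac14\min\{1,\min_K|\vp|\}$. We denote by $\mathcal G$ the open set of all $X\in(\mathrm{int}\,O)^N$ such that
$$d(x_i,x_j)>e^{-\beta/100}\ \ (i\neq j),\qquad|l_i+\beta|<\tfrac\beta{100},\qquad u[f_X]<-c_1\beta\ \text{ on }K\setminus\textstyle\bigcup_iB_i .$$
We also define
$$\mathcal H(X):=\frac{\Lambda_1^2}2\sum_{i\neq j}G(x_i,x_j)+\Lambda_1\beta\sum_ih(x_i)+\frac{\Lambda_1^2}2\sum_iH(x_i,x_i)+\mathcal W(f_X).$$

\begin{lem}\label{reduction}
For $\beta$ large there are $I\in C^1(\mathcal G)$ and a constant $c_\beta$ such that $I=\mathcal H+c_\beta+o(1)$ uniformly, and every critical point of $I$ gives a solution $u=\bar u+o(1)$ to \eqref{inner}. Here
$$\bar u:=\log\frac{2\ve_i}{\ve_i^2+d(\cdot,x_i)^2}\quad\text{on }B_i,\qquad\bar u:=u[f_X]\quad\text{on }K\setminus\textstyle\bigcup_iB_i .$$
\end{lem}

\begin{proof}
We call a quantity \emph{negligible} if it is $O(e^{-c\beta})$ for some $c>0$. On $B_i$ we use the coordinates $y=\ve_i^{-1}\exp_{x_i}^{-1}(x)$. Let
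$$V_0:=24\left(\tfrac2{1+|y|^2}\right)^4,\qquad Z(y):=\chi_1(|y|)\,y,$$
and let $Z_i$ be $Z$ written as a function of $x$. We first solve, for $u$ and $\lambda_i\in\R^4$,
\begin{equation}\label{proj}
u=u[f]+\sum_i\lambda_i\cdot Z_i,\qquad\int fZ_i=0,\qquad f=6(1-\vartheta)e^{4u}.
\end{equation}
Put $\bar f:=6(1-\vartheta)e^{4\bar u}$. By the definition of $\mathcal G$, Theorem \ref{thmC} and the identity
$$\frac1{32\pi^2}\int_{\R^4}\log\frac1{|y-y'|}V_0(y')\,dy'=-\log(1+|y|^2),$$
the quantities $\|\bar f-f_X\|_*$, $\|\bar u-u[\bar f]\|_{L^\infty(K)}$ and $\int\bar fZ_i$ are negligible.

\step{1} The linearization of \eqref{proj} at $\bar u$ has an inverse of norm at most $\beta^C$ on $L^\infty(K)\times\R^{4N}$.

It is Fredholm of index zero, so an a priori estimate suffices. Let
$$\phi-D_fu[\bar f](4\bar f\phi)-\sum_i\lambda_i\cdot Z_i=\eta,\qquad\int\bar f\phi Z_i=\gamma_i,$$
and set $m_i:=\int_{B_i}4\bar f\phi$ and $n:=\|\eta\|_\infty+\max|\gamma_i|+e^{-c\beta}\|\phi\|_\infty$, with $c$ small. Let $\phi_i(y)$ be $\phi|_{B_i}$ extended by zero. On $L^2(V_0\,dy)$ consider the self-adjoint operator
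$$\mathcal T\phi:=\phi-\frac1{8\pi^2}\log\frac1{|\cdot|}*(V_0\phi),$$
which is a compact perturbation of the identity. On $B_i$, the contributions of the other balls, of $H$ and of $D_fw$ are constant up to $O(n)$. The tail of $V_0$ is negligible. Hence
\begin{equation}\label{Teq}
\mathcal T\phi_i=a_i+\lambda_i\cdot Z+O(n)\quad\text{in }L^2(V_0\,dy),\qquad|a_i|\leq\beta^C\max_j|m_j|,
\end{equation}
for some constants $a_i$. The functions $Y_0=\frac{1-|y|^2}{1+|y|^2}$ and $Y_l=\frac{y_l}{1+|y|^2}$ satisfy $\mathcal TY_0=-1$, $\mathcal TY_l=0$ and $\int V_0Y_0=\int V_0Y_l=0$. Testing \eqref{Teq} with them gives $|m_i|+|\lambda_i|\leq Cn$. Thus $|a_i|\leq\beta^Cn$.

If $\mathcal T\phi=0$, then $\int V_0\phi=0$. So $\phi$ is bounded, vanishes at infinity and solves $\D^2\phi=V_0\phi$. It lifts to an eigenfunction of the Paneitz operator of $S^4$ with eigenvalue $24$, that is, to a first spherical harmonic. Therefore $\ker\mathcal T=\mathrm{span}\{Y_1,\dots,Y_4\}$, and the constraints give $\|\phi_i\|_{L^2(V_0dy)}\leq\beta^Cn$. Returning to the equation we get $\|\phi\|_\infty\leq\beta^Cn$, which proves Step 1.

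The quadratic terms are bounded by $\beta^C\|\phi\|_\infty^2$. So \eqref{proj} has a solution with $u-\bar u$ and $\lambda_i$ negligible, and it is unique in a ball of radius $\beta^{-C}$. Since \eqref{proj} depends on $X$ only through the $Z_i$, this solution is $C^1$ in $X$ by the implicit function theorem.

\step{2} The reduced functional.

We set
$$I(X):=\frac12\int fGf+\int(\beta h+\log\beta)f+\mathcal W(f)-\int\left(u-\tfrac14\right)f .$$
Replacing $(u,f)$ by $(\bar u,\bar f)$ changes $I$ negligibly. The logarithmic self-interaction of the $i$-th bubble is $-\Lambda_1\log\ve_i+const+O(e^{-c\beta})$, and so is $\int_{B_i}\bar u\bar f$. These terms cancel, and $I=\mathcal H+c_\beta+o(1)$.

By Proposition \ref{layer} and \eqref{proj},
$$\partial_{x_j}I=\int(u[f]-u)\,\partial_{x_j}f=\sum_i\lambda_i\cdot\int f\,\partial_{x_j}Z_i .$$
As $|\partial_{x_j}l_i|\leq C\beta e^{\beta/100}$, we have $\ve_i\int f\,\partial_{x_j}Z_i=-c_2\delta_{ij}\mathrm{Id}$ up to a negligible error, with $c_2>0$. Thus all $\lambda_i$ vanish at a critical point of $I$.
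\end{proof}

The minimizers of $\mathcal H$ are weighted Fekete points, and the next proof adapts classical arguments from \cite{ST}.

\begin{lem}\label{fekete}
Let $X=X_\beta\in O^N$ satisfy $\mathcal H(X)\leq\min_{O^N}\mathcal H+1$. Then $f_X/\beta\rightharpoonup\mu$ and $l_i=-\beta+o(\beta)$ uniformly in $i$. For $\beta$ large, $X\in\mathcal G$.
\end{lem}

\begin{proof}
Let $\mathcal E(\nu):=\frac12\iint G\,d\nu\,d\nu+\int h\,d\nu$. For a measure $\nu\geq0$ on $O$ with finite energy and mass $\mu(M)$,
$$\mathcal E(\nu)-\mathcal E(\mu)=\frac12\iint G\,d(\nu-\mu)\,d(\nu-\mu)+\int(\vp+1)\,d\nu .$$
So $\mu$ is the unique minimizer. The last two terms of $\mathcal H$ are $O(\beta)$, and they change by $O(1)$ when one point is moved. Averaging $\mathcal H$ over independent points with law $\mu/\mu(M)$ gives $\min\mathcal H\leq\beta^2(\mathcal E(\mu)+o(1))$. Replacing $G$ by $\min\{G,n\}$ and letting $n\to\infty$, we see that every weak limit of $f_X/\beta$ is a minimizer. Hence $f_X/\beta\rightharpoonup\mu$.

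Let $\vp_i:=h+\frac{\Lambda_1}\beta\sum_{j\neq i}G(\cdot,x_j)$, so that $l_i=\beta\vp_i(x_i)+o(\beta)$. Moving $x_i$, and using the continuity of $G\mu$, we get
$$\vp_i(x_i)\leq\frac1{\mu(M)}\int\vp_i\,d\mu+o(1)=-1+o(1).$$
On the other hand, the same truncation and Dini's theorem give, for every $j\neq i$,
$$\vp_i(x_i)\geq\vp(x_i)+\frac{\Lambda_1}\beta G(x_i,x_j)-o(1).$$
Since $\vp\geq-1$ on $O$, it follows that $\vp(x_i)\to-1$, $G(x_i,x_j)=o(\beta)$ and $l_i=-\beta+o(\beta)$, uniformly. In particular $x_i\notin\partial O$.

It remains to bound $u[f_X]$. Let $x\in K\setminus\bigcup_jB_j$, let $x_i$ be the nearest point, and fix $\delta>0$ small. If $d(x,x_i)\geq\delta$, then $u[f_X](x)/\beta=\vp(x)+o(1)<-c_1$. Otherwise we use $d(x,x_j)\geq\frac12d(x_i,x_j)$ to obtain
$$\vp_i(x)\leq\vp_i(x_i)+C\beta^{-1}f_X\big(B(x_i,\sqrt\delta)\big)+C\sqrt\delta\leq-\tfrac78,$$
as $\mu$ has no atoms. Hence $u[f_X](x)/\beta\leq-\frac78+\frac12+o(1)<-c_1$.
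\end{proof}

\noindent\emph{\textbf{Proof of Theorem \ref{thm2} (completed)}} By Lemma \ref{fekete}, the compact set $\{\mathcal H\leq\min\mathcal H+1\}$ is contained in $\mathcal G$. By Lemma \ref{reduction}, the minimum of $I$ on this set is attained where $\mathcal H<\min\mathcal H+1$. It is therefore a critical point, and it gives a solution to \eqref{eq-1}. The asymptotic behavior follows from the form of $\bar u$ and from $f/\beta\rightharpoonup\mu$.
\hfill$\square$

\section{Proof of Theorems \ref{thm1}, \ref{thm3} and Corollary \ref{cor}}

We fix a conformal metric for which $\Sigma$ is minimal, and we let again $h:=-K_11$. The model for $\vp+1$ is $(1-r/\ve)_+^3$, which corresponds to a sheet of bubbles on $\{r=\ve\}$. This function vanishes identically behind the sheet, so it does not confine the bubbles to a region where $G$ is positive definite. We shall therefore open many small windows in the sheet.

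\subsection{An obstacle problem}

Let $M_0:=\{r\leq r_0\}$ with $r_0$ small. The Dirichlet problem for $P$ has finitely many negative eigenvalues. The corresponding eigenfunctions, multiplied by $\chi(r/r_0-1)$, have $H^2$-norm $O(r_0^{1/2})$. Hence
\begin{equation}\label{posdef}
\langle G\nu,\nu\rangle\geq c\|\nu\|_{H^{-2}}^2\quad\text{if }\supp\nu\subset M_0 .
\end{equation}

\begin{lem}\label{obstacle}
For every positive $b\in C^\infty(\Sigma)$ there is $v\in C^0(M)$ with $v=1$, $\partial_rv=-b$ on $\Sigma$, such that $\mu:=Pv\geq0$ has compact support in $M_0\cap M^\circ$, $v\geq0$ on $M_0$, and $v=0$ on $\supp\mu$.
\end{lem}

\begin{proof}
The function $v_b:=1-K_1b$ is the sum of a non-negative function and one in $C_c^\infty(M^\circ)$. By \eqref{posdef}, the functional $\frac12\langle G\nu,\nu\rangle+\int v_b\,d\nu$ has a minimizer $\mu$ among the non-negative $\nu\in H^{-2}$ supported in $M_0$. Let $v:=v_b+G\mu$. The first variation gives $v\geq0$ a.e.\ on $M_0$, and $v=0$ $\mu$-a.e. We have $\int r^2d\mu<\infty$ because $r^2\in H_0^2$, and $G\geq-Cr(x)^2r(y)^2$ by \eqref{G1}--\eqref{G2}. So $v>0$ and $\mu=0$ near $\Sigma$. A logarithmic potential is lower semicontinuous and is the limit of its averages over half-balls. Thus both relations hold everywhere. Finally $G\mu$ is continuous on $\supp\mu$, and hence on $M$ by the continuity principle \cite{ST}.
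\end{proof}

The following local estimate is Frehse's argument \cite{Fre}, see also \cite{CF}.

\begin{lem}\label{local}
Let $B=B(x,\varrho)$ with $\varrho\leq r(x)/4$ small, and let $n$ be the mean of $|v|$ on $B$. Then $|v|\leq Cn$ on $\frac12B$. If $B\subset M_0$, then also $\varrho|\nabla v|+\varrho^2|\nabla^2v|\leq Cn$ on $\frac12B$.
\end{lem}

\begin{proof}
We rescale so that $\varrho=n=1$. A test function shows that $\mu':=\mu|_{\frac78B}$ has bounded mass. On $\frac34B$ we have $v=\Gamma\mu'$ up to a function bounded in $C^2$. Here $\Gamma$ is a local fundamental solution, with $\Gamma=\frac1{8\pi^2}\log\frac1d+O(1)$, $|\nabla^j\Gamma|\leq Cd^{-j}$ and $\D\Gamma\leq C-cd^{-2}$.

Let $x_0\in\supp\mu\cap\frac58\bar B$. From $v(x_0)=0$ we get $\int\log^+\frac1{d(x_0,\cdot)}\,d\mu'\leq C$. If $v\geq0$, Green's formula gives
\begin{equation}\label{mean}
\int G_\delta(x_0,\cdot)\,\D v\geq0,
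\end{equation}
where $G_\delta$ is the Green function of $-\D$ on $B(x_0,\delta)$. Letting $\delta\to0$ we get $\int d(x_0,\cdot)^{-2}d\mu'\leq C$. For $x'\in\frac12B$ we take the nearest such $x_0$, and note that $d(x_0,y)\leq2d(x',y)$ for $y\in\supp\mu\cap\frac58\bar B$. So both integrals are bounded at $x'$ as well, and the lemma follows.
\end{proof}

On the hyperbolic space $P=(\D+2)\D$, and both factors satisfy a maximum principle. The next lemma is a version of this fact on $M$. We set
$$\mathcal Lv:=r\D v-2\partial_rv,\qquad S':=\sup_{r_0/4\leq r\leq r_0}v,$$
and we note that $\mathcal Lr\leq-1$ on $M_0$.

\begin{lem}\label{onesided}
There are $C_0=C_0(g)$ and $C_1=C_1(g,r_0)$, both independent of $b$, such that the following holds on $\{0<r<r_0/2\}$ with $L:=C_0+C_1S'$. There is a function $W\geq0$, harmonic outside $\supp\mu$ and with $\liminf W\geq2b$ at $\Sigma$, such that
$$\Phi:=1+2Lr-v\geq0,\qquad\mathcal L\Phi\leq-W .$$
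\end{lem}

\begin{proof}
Let $S:=\sup_{M_0}v$. By Bochner's formula, $\D\mathcal Lv=r\mu+\Div F+F_0$, where $|F_0|\leq C|\nabla v|$ and
$$F=(\D r)\nabla v-4\nabla^2r(\nabla v)+r\left(\tfrac23Rg-2\mathrm{Ric}\right)\nabla v .$$
As $\Sigma$ is minimal, $|\langle F,\nabla r\rangle|\leq Cr|\nabla v|$. By Lemma \ref{local}, $r|\nabla v|\leq CS$ for $r\leq\frac34r_0$. Let $G_\D$ be the Dirichlet Green function of $-\D$ on $M$, and
$$e(x):=\int_{\{r\leq\frac34r_0\}}\left(\langle\nabla_yG_\D,F\rangle-G_\D F_0\right)dy .$$
We have the standard bounds $|\nabla_yG_\D|\leq Cd^{-3}$ and
$$G_\D+d\,|\nabla^{tan}_yG_\D|\leq Cr(x)r(y)\,d^{-2}(d+r(x))^{-2},$$
where $\nabla^{tan}$ is the gradient along the level sets of $r$. Hence $e$ is continuous and $|e|\leq CS$, with $C$ independent of $r_0$.

Thus $\D(\mathcal Lv-e)=r\mu$, and $\mathcal Lv-e$ is a bounded subharmonic function. On $\supp\mu$ it is at least $-e$, by \eqref{mean} and because $\nabla v=0$ there. At $\Sigma$ we have $\mathcal Lv\to2b>0$. Near $\{r=r_0/2\}$ we have $|\mathcal Lv|\leq C(r_0)S'$. Therefore, for any $L'\geq CS+C(r_0)S'$, the function $W:=\mathcal Lv-e+L'$ is non-negative on the support of $\D W$ and near the boundary of the collar. Testing $\D W$ with $W^-\in H^1_0$ we get $W\geq0$. Moreover $\mathcal Lv\leq W\leq\mathcal Lv+2L'$. So $\mathcal L(1+2L'r-v)\leq-W$, and $v\leq1+2L'r$ by the maximum principle.

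Taking $L'=CS+C(r_0)S'$ we obtain $S\leq1+CSr_0+C(r_0)S'$. For $r_0$ small this gives $S\leq2+C(r_0)S'$, and the lemma follows.
\end{proof}

\subsection{Opening the windows}

Let $b_0\geq1$, and let $r_0$ be so small that $b_0(r+|h|)\leq\frac12$ on $M_0$. Let $\alpha,s>0$ be small. We take a maximal $s$-separated subset of $\Sigma$. Around each of its points we take the open geodesic ball whose volume is $\alpha$ times that of the Voronoi cell. The radii are at most $s/4$. Let $\omega$ be the union of these balls, and $\Pi:=\Sigma\setminus\omega$. Then $1_\omega\rightharpoonup\alpha$ as $s\to0$, and
\begin{equation}\label{thick}
|\Pi\cap B(y,\varrho)|\geq c\varrho^3\quad\text{for }y\in\Pi,\ \varrho\leq1,
\end{equation}
with $c=c(g)$. For small $\ve>0$ we choose a smooth function $b_\ve\in[b_0,3/\ve]$ such that
$$b_\ve=3/\ve\ \text{ on }\Pi,\qquad b_\ve=b_0\ \text{ where }d(\cdot,\Pi)\geq\ve .$$
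Let $v_\ve$ and $\mu_\ve$ be given by Lemma \ref{obstacle}.

\begin{lem}\label{limit}
Let $b_0$, $r_0$, $\alpha$ be as above, and let $r_*\in(0,r_0)$. If $s$ is small, and $\ve$ is small depending on $s$, then $0<v_\ve$ on $\{r_*\leq r\leq r_0\}$ and $|v_\ve-\alpha(1+b_0h)|\leq\alpha$ on $\{r\geq r_*\}$.
\end{lem}

\begin{proof}
Let $v^0:=K_01_\omega-b_0K_11_\omega$. By \eqref{G3} this function is bounded, and the kernel $K_0-b_0K_1$ is negative only where $d^2\geq c\,r(x)$. Hence $v^0\geq-C(b_0)r^{3/2}$. As $s\to0$ we have $v^0\to\alpha(1+b_0h)$ locally uniformly in $M^\circ$, and this limit is at least $\alpha/2$ on $M_0$. Therefore
\begin{equation}\label{v0}
v^0\geq-\eta_sr\quad\text{on }M_0,\qquad\eta_s\xrightarrow{s\to0}0 .
\end{equation}

Now fix $s$ and let $n_\ve:=\max\{1,\|v_\ve\|_{L^1}\}$. By Lemmas \ref{local} and \ref{onesided}, $v_\ve/n_\ve$ is bounded in $L^\infty(M)$. Along a subsequence $\ve\to0$,
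$$1/n_\ve\to\tau\in[0,1],\qquad v_\ve/n_\ve\to v\ \text{ in }L^1,\qquad\mu_\ve/n_\ve\rightharpoonup\mu=Pv\ \text{ in }M^\circ,$$
and $0\leq v\leq\tau+Cr$ on $M_0$. Since the measures are non-negative,
\begin{equation}\label{descent}
v(x)\leq\liminf v_\ve(x_\ve)/n_\ve\quad\text{whenever }x_\ve\to x\in M^\circ .
\end{equation}
In particular $v\leq0$ on $\supp\mu$. We shall prove that $w:=v-\tau v^0$ equals $G\mu$, and that it is small.

\step{1} Near every point of $\Sigma\setminus\partial\omega$, $w$ is of class $H^2$ and clamped.

Near a point of $\omega$ let $\hat v:=1-b_0r$ and $\hat\mu:=0$. Near an interior point of $\Pi$ let $\hat v:=(1-r/\ve)_+^3$, and let $\hat\mu$ be $6\ve^{-3}$ times the area measure of $\{r=\ve\}$. In both cases $\hat v\geq0$, $\hat v=0$ on $\supp\hat\mu$, and $v_\ve-\hat v$ is locally clamped. Moreover $\|r^2(P\hat v-\hat\mu)\|_{L^2}\leq C$. In the second case this holds because $\D r=O(r)$ gives $|P\hat v-\hat\mu|\leq C\ve^{-2}1_{\{r<\ve\}}$. For a local cut-off function $\zeta$,
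$$\int\zeta^4(v_\ve-\hat v)\,d(\mu_\ve-\hat\mu)\leq0 .$$
The Caccioppoli and Hardy inequalities then bound $(v_\ve-\hat v)/n_\ve$ in $H^2$ near the point. Step 1 follows.

\step{2} $m:=\int r^2d\mu<\infty$, and $w=G\mu$.

By Step 1, $\int wP\psi=\int\psi\,d\mu$ for smooth clamped $\psi$ vanishing near $\partial\omega$. Given any smooth clamped $\psi$, we cut it off at distance $\delta$ from $\partial\omega$. This changes $P\psi$ by at most $C\delta^{-2}\sup_{\partial\omega}|\partial_r^2\psi|+C_\psi\delta^{-1}$, on a set of volume $O(\delta^2)$. Recall that $w$ is bounded. Taking $\psi=r^2$ we get $m<\infty$. In general we get
$$\int wP\psi=\int\psi\,d\mu+\int_{\partial\omega}\partial_r^2\psi\,d\lambda$$
for some finite signed measure $\lambda$. We have to show that $\lambda=0$.

We use Fermi coordinates $(y',z,r)$, with $y'\in\partial\omega$ and $\omega=\{z>0\}$. Let $\zeta\geq0$ be smooth on $\partial\omega$, with integral $1$. Let $\bar v$ be a weak limit of $\int v(y',\delta z,\delta r)\zeta\,dy'$ as $\delta\to0$, and define $\bar w$ in the same way. We test with $\delta^2\Psi(z/\delta,r/\delta)\zeta(y')$, where $\Psi$ is clamped and has compact support in the closed half-plane. This gives
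$$\int\bar w\,\D^2\Psi=\bar\lambda\,\partial_r^2\Psi(0),\qquad\bar\lambda:=\int\zeta\,d\lambda .$$
A bounded clamped biharmonic function on the half-plane vanishes. So $\bar w=\frac{\bar\lambda}\pi\sin^2\theta$, where $\theta\in(0,\pi)$ is the polar angle. Computing the limit of $v^0$ from \eqref{G3}, we find
$$\bar v=\frac\tau\pi(\pi-\theta+\sin\theta\cos\theta)+\frac{\bar\lambda}\pi\sin^2\theta .$$
The first term is $\tau+O(\theta^3)$ at $\theta=0$ and $O((\pi-\theta)^3)$ at $\theta=\pi$. Thus $0\leq\bar v\leq\tau$ forces $\bar\lambda=0$, and hence $\lambda=0$.

\step{3} $m\leq C\tau\eta_s$, with $C=C(g)$.

Let $x\in\supp\mu$. From $v(x)\leq0$ and \eqref{v0} we get $G\mu(x)\leq\tau\eta_sr(x)$. By \eqref{G1} and \eqref{G2},
$$\int_{B(x,10r(x))}r^2d\mu\leq C(\tau\eta_s+r_0m)\,r(x)^3 .$$
By Vitali's lemma, $\supp\mu$ is covered by balls $B(x_j,10r(x_j))$ such that the balls $B(x_j,2r(x_j))$ are disjoint. Their traces on $\Sigma$ are disjoint too, so $\sum_jr(x_j)^3\leq C$. Thus $m\leq C(\tau\eta_s+r_0m)$, and Step 3 follows for $r_0$ small.

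\medskip
If $\tau=0$, then $v=0$, which contradicts $\|v\|_{L^1}=1$. So $v_\ve$ is bounded as $\ve\to0$, and each of its limits has the form $v^0+G\mu'$ with $\int r^2d\mu'\leq C\eta_s$. In particular $G\mu'\geq-C\eta_s$. For $s$ small such a limit is at least $\alpha/4$ on $\{r_*/2\leq r\leq r_0\}$. By \eqref{descent}, $v_\ve>0$ on this set for $\ve$ small. Hence $\mu_\ve$ is supported in $\{r<r_*/2\}$, and the convergence is uniform on $\{r\geq r_*\}$. There $|G\mu'|\leq C(r_*)\eta_s$ by \eqref{G1}, and the lemma follows.
\end{proof}

\noindent\emph{\textbf{Proof of Theorem \ref{thm3}}} The parameters are chosen in the order $b_0$, $r_0$, $r_*$, $\alpha$, $s$, $\ve$. Let $L_0:=C_0+1$. We require $L_0r_0\leq1$ and $r_*\leq r_0/4$; the constants $b_0$ and $r_*$ are specified below. By Lemma \ref{limit} we can then choose $\alpha$, $s$, $\ve$ so that $v=v_\ve$ satisfies
$$v\leq\tfrac12\ \text{ on }\{r\geq r_*\},\qquad v>0\ \text{ on }\{r=r_0\},\qquad C_1S'\leq1 .$$
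Thus $L\leq L_0$ in Lemma \ref{onesided}, and $0\leq v,\Phi\leq2$ for $r\leq r_0/2$. We claim that $\vp:=v-1<0$ in $M^\circ$. Only the region $\{r<r_*\}$ has to be considered. In the following steps all constants depend only on $g$. For $y\in\Sigma$ let $\ell(y):=\ve+d(y,\Pi)$, which is as small as we wish. Then $b_\ve\leq C/\ell(y)$ on $B(y,\ell(y)/2)$.

\step{1} There is $\kappa>0$ such that $\mu_\ve=0$ on $B(y,\kappa\ell(y))$ for every $y\in\Sigma$.

Let $\zeta$ be a cut-off function for $B(y,\ell/2)$, equal to $1$ on $B(y,\ell/4)$. For $x\in B(y,\ell/8)$ we test $P\vp=\mu_\ve$ with $\zeta G(x,\cdot)$, which is non-negative by \eqref{G2}. By \eqref{G1} and \eqref{G3},
$$\vp(x)\geq-K_1(\zeta b_\ve)(x)-\int\left|\vp\,[P,\zeta]G(x,\cdot)\right|\geq-Cr(x)/\ell .$$
So $\vp>-1$ on $B(y,\kappa\ell)$ for $\kappa$ small, which proves Step 1. In particular $W$ is harmonic on these half-balls.

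\medskip
Now let $x$ satisfy $t:=r(x)\in(0,r_*)$, and let $y\in\Sigma$ be its foot point.

\step{2} If $t\leq\kappa\ell(y)/4$, then $\vp(x)<0$.

By Step 1 and the maximum principle, $W\geq cb_0$ on $B(x,t/2)$. On this ball $\Phi\geq0$ and $\mathcal L\Phi\leq-cb_0$, so $\Phi(x)\geq c_3b_0t$. We fix $b_0>2L_0/c_3$. Then $\vp(x)=2Lt-\Phi(x)<0$.

\step{3} If $t>\kappa\ell(y)/4$, then $\vp(x)<0$.

In this case $t>\kappa\ve/4$, and there is $y'\in\Pi$ with $d(x,y')\leq Ct$. By Step 1 and \eqref{thick}, $W\geq c/\ve$ at all points which lie over $\Pi$ and have $r\leq\kappa\ve/4$. Using \eqref{thick} again, $\int_{B(y',2t)}W\geq ct^3$. We multiply $\mathcal L\Phi\leq-W$ by a cut-off function and integrate by parts. There are no boundary terms, as $\Phi=r=0$ on $\Sigma$. This gives
$$\int_{B(y',4t)}\Phi\geq ct^4 .$$
Since $\Phi\leq2$, half of this lower bound comes from $\{r\geq c't\}$ for some $c'>0$. The weak Harnack inequality at scale $t$ then yields $\Phi(x)\geq c_4>0$, provided $r_*/r_0$ is small. We also take $r_*<c_4/(2L_0)$. Then $\vp(x)<0$.

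\medskip
This proves the claim. Finally let $O:=\{r'\leq r\leq r_0\}$, with $r'>0$ so small that $v>0$ on $\{r\leq r'\}$. By Lemma \ref{obstacle} and \eqref{posdef}, $\vp$ is an admissible profile.
\hfill$\square$

\medskip
\noindent\emph{\textbf{Proof of Theorem \ref{thm1} and Corollary \ref{cor}}} Theorems \ref{thm2} and \ref{thm3} give solutions $u_\beta$ with $u_\beta/\beta\to\vp\not\equiv0$. Infinitely many of them are distinct, which proves Theorem \ref{thm1}.

On a closed manifold as in Corollary \ref{cor}, $P\geq0$ and $\ker P=\R$ by \cite{Gur}. A clamped solution to $Pv=0$ on a proper subdomain, extended by zero, has zero energy. So it is constant, and hence zero. Thus \eqref{eq-2} holds. Bounded domains of $\R^4$ are conformal to subdomains of $S^4$.
\hfill$\square$

\medskip
On a Euclidean domain neither the bubbles nor Theorem \ref{thm3} are needed. The solution to $\D\vp=1$ with $\vp=0$ on $\partial\Omega$ is an admissible profile with $\mu=0$.

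\section{Examples}\label{Examples}

Our first example shows that admissible profiles with $\mu=0$ need not exist.

\medskip
\noindent\textbf{Example 1} Let $M$ be the Riemannian product of $[0,l]$, $l>\pi$, with a closed hyperbolic three-manifold. Condition \eqref{eq-2} holds for all $l$ outside a discrete set. If $P\vp=0$, then the mean $\bar\vp(t)$ over the slices solves $\bar\vp''''+4\bar\vp''=0$. So $\bar\vp(t+\pi)-\bar\vp(t)$ is constant. If $\vp<0$ in $M^\circ$ and $\vp=0$ on $\Sigma$, this constant is negative for $t=0$ and positive for $t=l-\pi$, a contradiction.

\medskip
The second example gives solutions which are far from the hyperbolic metric in its own conformal class.

\medskip
\noindent\textbf{Example 2} Let $M=\bar B_1\subset\R^4$, $a\in(0,1)$ and $s:=\log^+(|x|/a)$. Set
$$\vp:=-1+c\,(\sinh2s-2s),$$
where $c>0$ is chosen so that $\vp=0$ on $\partial B_1$. Then $\D^2\vp$ is a positive multiple of the area measure of $\partial B_a$, and $\vp$ is admissible with $O=\bar B_{a'}$, $a<a'<1$. By Theorem \ref{thm2}, the hyperbolic space has complete conformal metrics with $Q\equiv6$ and arbitrarily many spherical bubbles, which equidistribute on $\partial B_a$.

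\end{document}
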